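\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\wt}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Expander Decomposition in Dynamic Streams\\ by Counting Boundary Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filtser, Kapralov and Makarov proved that an $(\eps,\Omega(\eps/\log n))$-expander decomposition of an $n$-vertex graph can be computed from a dynamic stream in $\wt O(n/\eps^2)$ space. We give a short proof of this theorem, with the space reduced to $\wt O(n/\eps)$. The sketch holds the degree and $\wt O(1/\eps)$ random neighbors of each vertex. The decoder splits along arbitrary sparse cuts until none is left. It needs no balanced cuts, no trimming, and no bound on the depth of the recursion.

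Our tool is a rounded counter, one per vertex, of the edges that leave the vertex's current cluster. The counter only increases, so it has few possible histories, and a union bound shows that it stays accurate although the cuts are chosen adaptively. A variant of the decoder runs in polynomial time and achieves expansion $\Omega(\eps/\log^5 n)$, also in $\wt O(n/\eps)$ space.
\end{abstract}

\section{Introduction}

Many graph problems are easier on expanders, and expander decompositions \cite{GR99,KVV04} carry this advantage over to general graphs. An $(\eps,\phi)$-expander decomposition partitions the vertices into clusters of conductance at least $\phi$, while cutting at most an $\eps$ fraction of the edges. One exists with $\phi=\Omega(\eps/\log n)$, and this is optimal in general (see \cite{AALG18}). The proof of existence is brief: split along sparse cuts for as long as possible, and charge each cut to its smaller side.

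In a dynamic stream \cite{AGM12}, the graph arrives as a sequence of edge insertions and deletions, and only a small sketch of it can be kept. Filtser, Kapralov and Makarov \cite{FKM23} showed that $\wt O(n/\eps^2)$ space suffices to find a decomposition of optimal quality. Chen, Kapralov, Makarov and Mazzali \cite{CKMM24} later reduced the space to $\wt O(n)$.

Both proofs are much longer than the proof of existence, for the same reason. Their sparsifiers preserve the cuts inside a cluster only when the cluster is chosen independently of the sparsifier. Each level of the recursion therefore uses up a new sparsifier, and the recursion has to be made shallow. This calls for nearly most balanced sparse cuts, and for a separate procedure that extracts an expander when every sparse cut is unbalanced. We ask whether all this can be avoided:
\begin{center}
\fbox{Can the plain recursive sparse cut process, of unrestricted depth, be run on a single sketch?}
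\end{center}

We show that it can. This gives a short proof of the main theorem of \cite{FKM23} (Theorem~1 there), with a better space bound.

\begin{restatable}{theorem}{ExpTime}\label{thm:exp}
For every $\eps\in(0,1)$ there is an algorithm that reads an $n$-vertex graph $G$ in a dynamic stream and, with high probability, outputs an $(\eps,\Omega(\eps/\log n))$-expander decomposition of $G$. It uses $\wt O(n/\eps)$ space, and $2^n\poly(n)$ time after the stream.
\end{restatable}

The only outside results in the proof are $\ell_0$-sampling and the matrix Chernoff bound. With one more lemma and an offline approximation algorithm for sparsest cut, we also obtain polynomial time.

\begin{restatable}{theorem}{PolyTime}\label{thm:poly}
For every $\eps\in(0,1)$ there is an algorithm that reads an $n$-vertex graph $G$ in a dynamic stream and, with high probability, outputs an $(\eps,\Omega(\eps/\log^5 n))$-expander decomposition of $G$. It uses $\wt O(n/\eps)$ space, and $\poly(n)$ time after the stream.
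\end{restatable}

Theorem~2 of \cite{FKM23} gives expansion $\eps/\log^{O(k)}n$ in space $\wt O(n)\cdot(\eps^{-2}+\eps^{1/k-1}n^{2/k}\log^{O(k)}n)$, for a parameter $k\ge1$. Theorem~\ref{thm:poly} implies it for all $k$ at once.

\subsection{Boundary counters}

Write $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$, and $d_v$ for the degree of $v$. For $v\in C$ and $S\subseteq C\subseteq V$, put
\[
f(S)=e(S,V\setminus S)+\eps\vol(S),\qquad b_C(v)=e(\{v\},V\setminus C)+\eps d_v,\qquad b_C(S)=\sum_{v\in S}b_C(v).
\]
An edge leaving $S$ either stays in $C$ or leaves $C$, so
\begin{equation}\label{eq:id}
e(S,C\setminus S)=f(S)-b_C(S).
\end{equation}
The first term on the right does not depend on $C$, and an ordinary sparsifier approximates it for all $S$ simultaneously. The second is a sum of one number per vertex, and each of these numbers can only grow as clusters are split. A \emph{boundary counter} is a rounded estimate of $b_C(v)$ computed from random neighbors of $v$. Our key step, Lemma~\ref{lem:counters}, says that these counters remain accurate when they are used to choose the clusters.

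\subsection{Related work}

The closest works are \cite{FKM23} and \cite{CKMM24}. The first introduces power cut sparsifiers, analyzes them by counting projections of cuts, and uses them in the two-phase algorithm of Chang and Saranurak \cite{CS19}. The second reanalyzes the connectivity-based sampling of \cite{FHHP19} inside clusters, and combines it with balanced cuts and an analogue of the trimming of \cite{SW19}. We do not match its $\wt O(n)$ space bound. Its polynomial time version has expansion $\eps/n^{o(1)}$ and space $n^{1+o(1)}$, which is incomparable with Theorem~\ref{thm:poly}.

Several of our ingredients come from earlier work. Splitting the edges leaving a set as in \eqref{eq:id} is familiar from \cite{SW19,CKMM24}. Counting boundary edges towards the volume is the boundary-linkedness of Goranci, R\"acke, Saranurak and Tan \cite{GRST21}, and using it to absorb sampling errors is an idea of \cite{CKMM24}. Sampling edges by inverse degree appears in \cite{ST11,Lee13,AKLP22,FKM23}. We need it only for cuts of the whole graph, and we prove that case by the method of Spielman and Srivastava \cite{SS11}. Rounding a monotone estimate and taking a union bound over its histories is the \emph{computation paths} technique of Ben-Eliezer, Jayaram, Woodruff and Yogev \cite{BJWY20}; see also \cite{BH15}. Our contribution is to apply this technique to each vertex separately, through \eqref{eq:id}, which removes the need to control the recursion.

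\subsection{Preliminaries}

Logarithms are to base $2$, $\ell=\lceil\log n\rceil$, and $\wt O$ hides factors $\polylog(n)$. High probability means probability at least $1-n^{-c}$, for any constant $c$ fixed in advance. The stream is fixed independently of the algorithm's random bits, and $G=(V,E)$ is the simple graph present at its end. Volumes are always taken in $G$, so $\vol(S)=\sum_{v\in S}d_v$. In a weighted graph $H$, $w_H(A,B)$ is the total weight of the edges between $A$ and $B$. For a function $\mu$ on vertices, $\mu(S)=\sum_{v\in S}\mu(v)$.

\begin{definition}[as in \cite{FKM23}]
A partition $\cC$ of $V$ is an $(\eps,\phi)$-expander decomposition of $G$ if
\begin{itemize}
\item $\sum_{C\in\cC}e(C,V\setminus C)\le\eps\vol(V)$, and
\item $e(S,C\setminus S)\ge\phi\min\{\vol(S),\vol(C\setminus S)\}$ for all $C\in\cC$ and $\emptyset\ne S\subsetneq C$.
\end{itemize}
\end{definition}

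Isolated vertices are output as singletons and removed from $V$, so all degrees are positive and $|V|\le n$. We may assume that $\eps\ge n^{-2}$, because $\vol(V)<n^2$ and a decomposition for $\eps=n^{-2}$ already cuts no edge. At the cost of a factor $2$ in the expansion, we also assume that $\eps$ is a power of two.

\paragraph{Sampling and concentration.} We use two standard facts. The second is a restatement of the matrix Chernoff bound, derived in Appendix~\ref{app:chernoff}.

\begin{lemma}[$\ell_0$-sampling \cite{JST11}]\label{lem:l0}
For every constant $c$ there is a streaming algorithm, using $\polylog(n)$ bits and polynomial time, that reads increments and decrements to a vector with final value $x\in\{0,1\}^n\setminus\{0\}$ and outputs an index. The distribution of this index is within total variation distance $n^{-c}$ of the uniform distribution on the support of $x$.
\end{lemma}

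\begin{lemma}[Additive Chernoff bound]\label{lem:chernoff}
Let $A$ be a fixed positive definite $r\times r$ matrix. Let $X$ be a finite sum of independent random symmetric matrices $X_i$ with $0\preceq X_i\preceq RA$, where $R>0$. For $\delta\in(0,1)$, with probability at least $1-2r\exp(-\delta^2/(3R))$,
\[
(1-\delta)(\E X+A)\preceq X+A\preceq(1+\delta)(\E X+A).
\]
\end{lemma}

\section{Technical overview}

\subsection{Estimating cuts inside a cluster}

A decoder that inspects a sample of edges can choose a cluster on which that sample is misleading. For instance, it can separate a vertex from exactly its sampled neighbors. We therefore keep two independent samples. The decoder sees all of the first, and uses it for $f$, which is approximated on every set. It sees the second only through the boundary counters.

A counter is rounded to one of $\polylog(n)$ values and never decreases. Its whole history is described by the times at which it jumps, which takes $\polylog(n)$ bits. Once all other randomness is fixed, the samples of a vertex can therefore steer the decoder to only $2^{\polylog(n)}$ different clusters. We can afford a union bound over all of them.

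\subsection{Constructing the decomposition}

We estimate both terms of \eqref{eq:id} within a factor $1\pm\delta$. This leaves an additive error of $O(\delta)\,b_C(S)$, so we call a cut sparse when its estimate is below $8\delta$ times the estimate of $b_C(S)$. Since $b_C(S)\ge\eps\vol(S)$, a cluster with no sparse cut has conductance at least $\delta\eps$.

Let $Y$ be twice the number of edges cut in the end. Charging each cut to its smaller side gives $Y\le O(\delta\log n)\cdot(Y+\eps\vol(V))$. For a suitable $\delta=\Theta(1/\log n)$, this says that $Y\le\eps\vol(V)$.

\subsection{Roadmap}

Section~\ref{sec:counters} describes the sketch and proves its guarantees. Section~\ref{sec:decomp} proves Theorem~\ref{thm:exp}. Section~\ref{sec:poly} is needed only for Theorem~\ref{thm:poly}.

\section{Boundary Counters}\label{sec:counters}

Fix $\delta\in[1/\polylog(n),\,1/8]$ with $1/\delta$ an integer. Let $q=\lceil c_0\,\eps^{-1}\delta^{-3}\log^2n\rceil=\wt O(1/\eps)$, where $c_0$ is a large constant.

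\paragraph{The sketch.} For each vertex $v$ we store $d_v$ and $2q$ independent uniformly random neighbors $x_{v,1},\dots,x_{v,q}$ and $y_{v,1},\dots,y_{v,q}$. From these we form two objects.

\begin{itemize}
\item \emph{The graph $H$.} Order the vertices by increasing degree, breaking ties by name. For each $v$ and $i$ such that $x_{v,i}$ comes after $v$, add an edge $\{v,x_{v,i}\}$ of weight $d_v/q$. Put $h(S)=w_H(S,V\setminus S)+\eps\vol(S)$.

\item \emph{The counters.} For $v\in C$, let
\[
\hat b_C(v)=\frac{d_v}{q}\cdot|\{i:y_{v,i}\notin C\}|+\eps d_v .
\]
The counter $\beta_C(v)$ is $\hat b_C(v)$ rounded down to the form $\eps d_v(1+\delta/2)^j$ with $j$ an integer. As $\eps d_v\le\hat b_C(v)\le2d_v$, the exponent $j$ lies in $\{0,\dots,J\}$ for some $J=O(\delta^{-1}\log n)$.
\end{itemize}

\begin{lemma}\label{lem:global}
With high probability, $|h(S)-f(S)|\le\delta f(S)$ for all $S\subseteq V$.
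\end{lemma}
\begin{proof}
Let $L_G$ and $L_H$ be the Laplacians of $G$ and $H$, and let $D=\mathrm{diag}(d_v)$. Each edge of $G$ can be added only by its earlier endpoint $v$, and its expected weight is $q\cdot\frac1{d_v}\cdot\frac{d_v}q=1$. Hence $\E L_H=L_G$. The matrix $L_H$ is a sum of independent terms, one for each sample $u=x_{v,i}$. The term is zero unless $u$ comes after $v$. In that case $d_v\le d_u$, and its quadratic form at $z\in\R^V$ is
\[
\frac{d_v}{q}(z_v-z_u)^2\le\frac2q\,(d_vz_v^2+d_uz_u^2)\le\frac2q\,z^\top Dz .
\]
Apply Lemma~\ref{lem:chernoff} with $A=\eps D$ and $R=2/(\eps q)$, and evaluate the quadratic forms at the indicator vector of $S$. The failure probability is at most $2n\exp(-\delta^2\eps q/6)$.
\end{proof}

\begin{definition}
A \emph{splitting process} starts from the partition $\{V\}$. In each step it either stops or splits one cluster into two nonempty parts. Its decisions may depend only on the degrees, on $H$, on its own random bits, and on the counters $\beta_C(v)$, $v\in C$, of the clusters $C$ that have appeared so far.
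\end{definition}

\begin{lemma}\label{lem:counters}
For any splitting process, with high probability $|\beta_C(v)-b_C(v)|\le\delta\,b_C(v)$ for every cluster $C$ that appears and every $v\in C$.
\end{lemma}
\begin{proof}
Fix $v$, and condition on all the randomness except $y_v=(y_{v,1},\dots,y_{v,q})$. The process makes at most $n-1$ splits. For $0\le t<n$, let $C^t$ be the cluster of $v$ after $t$ splits, or its final cluster if the process stopped sooner. Let $j_t$ be the exponent of $\beta_{C^t}(v)$.

Since $C^0\supseteq C^1\supseteq\cdots$, we have $0\le j_0\le\dots\le j_{n-1}\le J$. Such a sequence is determined by how many of its terms lie below each of $1,\dots,J$, so there are at most $(n+1)^J$ of them. The process sees $y_v$ only through this sequence. By induction on $t$, two values of $y_v$ that produce the same sequence produce the same run. So there is a family of at most $n(n+1)^J$ sets, not depending on $y_v$, that contains every $C^t$.

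For a fixed set $C$ in this family, $\hat b_C(v)-\eps d_v$ is a sum of $q$ independent variables in $[0,d_v/q]$, and $\E\,\hat b_C(v)=b_C(v)$. Lemma~\ref{lem:chernoff} with $r=1$, $A=\eps d_v$ and $R=1/(\eps q)$ gives
\[
\Pr\left[\,|\hat b_C(v)-b_C(v)|>\tfrac\delta2\,b_C(v)\right]\le2\exp(-\delta^2\eps q/12).
\]
Take a union bound over the family, remove the conditioning, and take a union bound over $v$. The total failure probability is at most $2n^2(n+1)^J\exp(-\delta^2\eps q/12)$. This is at most $n^{-c}$ for large $c_0$, because $J\log n=O(\delta^{-1}\log^2n)$. Finally, rounding divides the estimate by a factor between $1$ and $1+\delta/2$, and $(1-\delta/2)/(1+\delta/2)\ge1-\delta$.
\end{proof}

Following \eqref{eq:id}, we estimate $e(S,C\setminus S)$ by
\[
F_C(S)=\frac{h(S)}{1-\delta}-\frac{\beta_C(S)}{1+\delta}.
\]

\begin{corollary}\label{cor:est}
Suppose that the events of Lemmas~\ref{lem:global} and~\ref{lem:counters} hold. For every cluster $C$ that appears and every $S\subseteq C$:
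\begin{enumerate}
\item[(a)] $e(S,C\setminus S)\le F_C(S)$ and $8\beta_C(S)\le9b_C(S)$;
\item[(b)] if $F_C(S)\ge8\delta\beta_C(S)$, then $e(S,C\setminus S)\ge\delta\eps\vol(S)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Omit the arguments of $e,f,F,b,\beta$. As $\delta\le1/8$, we have $7b\le8\beta\le9b$. The two lemmas and the identity $f=e+b$ give
\[
e=f-b\le F\le\frac{1+\delta}{1-\delta}f-\frac{1-\delta}{1+\delta}b\le(1+3\delta)f-(1-2\delta)b\le2e+5\delta b .
\]
This proves (a). If $F\ge8\delta\beta$, then $2e+5\delta b\ge7\delta b$, so $e\ge\delta b\ge\delta\eps\vol(S)$.
\end{proof}

\subsection{Dynamic stream implementation}\label{sec:stream}

For each vertex we maintain its degree and run $2q$ independent copies of Lemma~\ref{lem:l0} on its adjacency vector. There are $\poly(n)$ copies in all. With a large enough constant in that lemma, their joint output is within total variation distance $n^{-c}$ of the ideal samples above, which adds at most $n^{-c}$ to the failure probability. The space is $\wt O(nq)=\wt O(n/\eps)$. The values $\beta_C(v)$ and $F_C(S)$ are rationals with a common denominator of $\polylog(n)$ bits, and can be computed exactly in polynomial time within this space.

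\section{Expander Decomposition via Boundary Counters}\label{sec:decomp}

\paragraph{Algorithm 1.} Start from the partition $\{V\}$. While some cluster $C$ has a subset $S$ with
\[
0<|S|\le|C|/2\qquad\text{and}\qquad F_C(S)<8\delta\,\beta_C(S),
\]
take the lexicographically first such pair $(C,S)$ and replace $C$ by $S$ and $C\setminus S$. Output the final partition.

\subsection{Analysis of the algorithm}

The following notation applies to any splitting process. Its $t$-th step splits $C_t$ into $S_t$ and $T_t$, named so that $|S_t|\le|T_t|$. The final partition is $\cC$, and
\[
Y=\sum_{C\in\cC}e(C,V\setminus C)=2\sum_te(S_t,T_t),\qquad B=\sum_{C\in\cC}f(C)=Y+\eps\vol(V).
\]
The required bound $Y\le\eps\vol(V)$ is equivalent to $Y\le B/2$.

\begin{lemma}\label{lem:charge}
$\sum_tb_{C_t}(S_t)\le\ell B$.
\end{lemma}
\begin{proof}
Let $C(v)$ be the final cluster of $v$. Each time $v\in S_t$, the size of its cluster drops by at least half, so this happens at most $\ell$ times. Each time, $C(v)\subseteq C_t$ and hence $b_{C_t}(v)\le b_{C(v)}(v)$. Finally, $\sum_vb_{C(v)}(v)=B$.
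\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

\ExpTime*
\begin{proof}
Set $\delta=1/(36\ell)$ and run Algorithm~1. It is a splitting process, so with high probability Corollary~\ref{cor:est} applies.

Consider a cut of a final cluster $C$, and let $S$ be a side with $|S|\le|C|/2$. Since the algorithm stopped, $F_C(S)\ge8\delta\beta_C(S)$. Part (b) gives $e(S,C\setminus S)\ge\delta\eps\vol(S)\ge\delta\eps\min\{\vol(S),\vol(C\setminus S)\}$. So the expansion is at least $\eps/(36\ell)$.

By part (a), every split has $e(S_t,T_t)\le9\delta\,b_{C_t}(S_t)$. Lemma~\ref{lem:charge} then gives $Y\le18\delta\ell B=B/2$.

There are fewer than $n$ splits, and each is found by listing subsets one at a time. This takes $2^n\poly(n)$ time and fits in the space bound of Section~\ref{sec:stream}.
\end{proof}

\section{Finding sparse cuts in polynomial time}\label{sec:poly}

The estimate $F_C$ need not be the cut function of a graph, so we do not hand it to a sparsest cut algorithm. Instead we look for sparse cuts in the induced subgraph $H[C]$. We also use a minimum cut computation, in the spirit of trimming \cite{SW19}, to check that $H[C]$ does not overstate any cut by much.

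For the first task we use the following result of R\"acke, Shah and T\"aubig, with the running time obtained by Peng.

\begin{lemma}[Congestion approximators \cite{RST14,Pen16}]\label{lem:rst}
There is an integer $\gamma=O(\log^4n)$ and a randomized algorithm with the following guarantee. The input is a connected graph on a set $U$ of at most $n$ vertices, with $m$ edges and positive integer weights $w$ bounded by $\poly(n)$. In time and space $\wt O(m+n)$, the algorithm outputs a laminar family $\cL$ of subsets of $U$. With high probability, every $z\in\R^U$ with $z(U)=0$ and $|z(A)|\le w(A,U\setminus A)$ for all $A\in\cL$ satisfies $|z(S)|\le\gamma\,w(S,U\setminus S)$ for all $S\subseteq U$.
\end{lemma}

\begin{corollary}\label{cor:sc}
Let $\alpha=2\gamma$. Given $C$ and positive vertex weights $\mu$, write $m_\mu(S)=\min\{\mu(S),\mu(C\setminus S)\}$. In polynomial time and $\wt O(nq)$ space, one can either find a cut with $w_H(S,C\setminus S)<\alpha\,m_\mu(S)$, or declare that $w_H(S,C\setminus S)\ge m_\mu(S)$ for all $S\subseteq C$. The answer is correct with high probability.
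\end{corollary}
\begin{proof}
If $H[C]$ is disconnected, return a component. Otherwise apply Lemma~\ref{lem:rst} to $H[C]$, with the weights scaled by $q$ to make them integers. Return a set $A\in\cL$ with $w_H(A,C\setminus A)<\alpha\,m_\mu(A)$ if there is one. Suppose that there is none. Fix $S$, and let $z_v=\alpha\mu(v)\bigl(\mathbf 1_S(v)-\mu(S)/\mu(C)\bigr)$. Then $z(C)=0$ and $|z_v|\le\alpha\mu(v)$, so $|z(A)|\le\alpha\,m_\mu(A)\le w_H(A,C\setminus A)$ for all $A\in\cL$. Therefore
\[
\gamma\,w_H(S,C\setminus S)\ge z(S)=\alpha\,\frac{\mu(S)\mu(C\setminus S)}{\mu(C)}\ge\gamma\,m_\mu(S).\qedhere
\]
\end{proof}

We have not optimized $\alpha$. Any routine with this guarantee can be substituted; see \cite{ADK25} for a cut-matching approach to vertex-weighted sparse cuts.

\paragraph{Algorithm 2.} Start from $\{V\}$. Process each cluster $C$ with $|C|\ge2$ once, as follows.
\begin{enumerate}
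\item Run Corollary~\ref{cor:sc} with $\mu=16\delta\beta_C$. If it returns a cut, split $C$ along it.
\item Otherwise, find $S\subseteq C$ minimizing $F_C(S)-\frac12w_H(S,C\setminus S)$. If the minimum is negative and $S\ne C$, split $C$ along $S$.
\item Otherwise, make $C$ a final cluster.
\end{enumerate}

The objective in Step~2 has the form $\bigl(\frac1{1-\delta}-\frac12\bigr)w_H(S,C\setminus S)+\sum_{v\in S}a_v$ for explicit numbers $a_v$. To minimize it, scale $H[C]$ by the positive coefficient in front. Join a source to each $v$ with $a_v<0$, and join each $v$ with $a_v>0$ to a sink, with capacity $|a_v|$ in both cases. The cut whose source side consists of the source and $S$ has value equal to the objective plus a constant. So Step~2 is one minimum cut computation, which takes polynomial time and $\wt O(nq)$ space.

\subsection{Analysis of the algorithm}

For disjoint sets $A$ and $I$, let $\Delta(A,I)=w_H(A,I)-e(A,I)$. This error can be large relative to a single cut made by the algorithm, but its total over all the cuts is small. The proof uses the dyadic decomposition familiar from the Rademacher--Menshov inequality.

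\begin{lemma}\label{lem:disc}
On the event of Lemma~\ref{lem:global}, every sequence of splits satisfies $\sum_t|\Delta(S_t,T_t)|\le8\ell^2\delta B$.
\end{lemma}
\begin{proof}
For disjoint $A$ and $I$ we have $2e(A,I)=f(A)+f(I)-f(A\cup I)$. In particular, $f$ is subadditive. The same identity holds for $w_H$ and $h$, and so
\begin{equation}\label{eq:rect}
|\Delta(A,I)|\le\tfrac\delta2\bigl(f(A)+f(I)+f(A\cup I)\bigr)\le\delta\bigl(f(A)+f(I)\bigr).
\end{equation}

Number the final clusters $0,1,2,\dots$ in the left-to-right order of the tree of splits. Each $T_t$ is then a union of consecutive final clusters. A \emph{block} of length $2^i$ is the union of the final clusters numbered from $p2^i$ to $(p+1)2^i-1$, for some $p$. Write each $T_t$ as a disjoint union of blocks, using at most two blocks of each length $1,2,\dots,2^{\ell-1}$. If $\sigma_t\in\{\pm1\}$ is the sign of $\Delta(S_t,T_t)$, then
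\[
\sum_t|\Delta(S_t,T_t)|=\sum_{(t,I)}\sigma_t\,\Delta(S_t,I),
\]
where $I$ ranges over the blocks used for $T_t$.

Sort the pairs $(t,I)$ into at most $4\ell^2$ classes according to four things: the sign $\sigma_t$, the value $\lfloor\log|S_t|\rfloor\in\{0,\dots,\ell-1\}$, the length of $I$, and whether $I$ is the first or second block of that length in $T_t$. Within one class each $t$ occurs at most once, and distinct blocks are disjoint. The sets $S_t$ in a class are also disjoint. Indeed, if $t<t'$ and $S_{t'}$ meets $S_t$, then $C_{t'}\subseteq S_t$, so $|S_{t'}|\le|S_t|/2$.

Fix a class, and let $A_I$ be the union of the sets $S_t$ paired with $I$ in it. Then $A_I$ is disjoint from $I$. By \eqref{eq:rect}, the class contributes at most
\[
\sum_I|\Delta(A_I,I)|\le\delta\sum_If(A_I)+\delta\sum_If(I)\le2\delta B .
\]
The last step holds because $f$ is subadditive and each of the families $\{A_I\}$ and $\{I\}$ consists of pairwise disjoint unions of final clusters. Summing over the classes proves the lemma.
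\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

\PolyTime*
\begin{proof}
Set $\delta=1/(72\alpha\ell+32\ell^2)=\Omega(1/\log^5n)$ and run Algorithm~2. It is a splitting process, and it processes fewer than $2n$ clusters. This gives the time and space bounds. With high probability, the events of Lemmas~\ref{lem:global} and~\ref{lem:counters} hold and all calls to Corollary~\ref{cor:sc} are correct.

Let $C$ be a final cluster with $|C|\ge2$. The objective of Step~2 at $S=C$ is $F_C(C)$, which is nonnegative by Corollary~\ref{cor:est}(a). Since $C$ was not split, the minimum was therefore nonnegative. Given a cut of $C$, let $S$ be a side with $\beta_C(S)\le\beta_C(C\setminus S)$. Steps~2 and~1 give
\[
F_C(S)\ge\tfrac12w_H(S,C\setminus S)\ge8\delta\beta_C(S).
\]
By Corollary~\ref{cor:est}(b), the expansion is at least $\delta\eps$.

To count the cut edges we use Corollary~\ref{cor:est}(a). A split made in Step~1 has $w_H(S_t,T_t)\le16\alpha\delta\beta_{C_t}(S_t)\le18\alpha\delta\,b_{C_t}(S_t)$. A split made in Step~2 has $e(S_t,T_t)<\frac12w_H(S_t,T_t)$, that is, $e(S_t,T_t)<\Delta(S_t,T_t)$. In both cases
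\[
e(S_t,T_t)\le18\alpha\delta\,b_{C_t}(S_t)+|\Delta(S_t,T_t)|.
\]
Lemmas~\ref{lem:charge} and~\ref{lem:disc} now give $Y\le(36\alpha\ell+16\ell^2)\,\delta B=B/2$.
\end{proof}

\appendix
\section{The additive Chernoff bound}\label{app:chernoff}

We use the matrix Chernoff bound \cite[Theorem~1.1]{Tro12} in the following form. Let $Z$ be a finite sum of independent positive semidefinite $r\times r$ matrices, each of norm at most $R$, and suppose that $\E Z$ is the identity. Then for $\delta\in(0,1)$, all eigenvalues of $Z$ lie in $[1-\delta,1+\delta]$ with probability at least $1-2r\exp(-\delta^2/(3R))$.

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Let $M=\E X+A$, and write $A$ as a sum of $\lceil1/R\rceil$ equal constant matrices. Then $X+A$ is a sum of independent positive semidefinite matrices, each of which is $\preceq RA\preceq RM$. Apply the bound above to $Z=M^{-1/2}(X+A)M^{-1/2}$.
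\end{proof}

\end{document}
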